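\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\B}{\mathcal{B}}
\begin{document}

\begin{center}
{\large\bf Strong decays of the $P_{cs}(4338)$ and its isovector partner:\\ optimal bounds from unitarity and flavor symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We bound the partial widths of the $P_{cs}(4338)$, regarded as a $\Xi_c\bar D$ molecule, without calculating or fitting any decay coupling. A charmonium and an octet baryon cannot form a flavor singlet. In the SU(3)-symmetric contact theory, this fact and unitarity force a molecule that decays to hidden charm to decay to $\Lambda_c\bar D_s$ as well. We find the exact range of the $\Lambda_c\bar D_s$ branching fraction $\B$ allowed by a given pole. With the LHCb mass and width taken as the pole, it is $0.37\le\B\le1$ in the isospin limit, so that $\Gamma(\Lambda_c\bar D_s)\ge2.6$ MeV and $\Gamma(J/\psi\Lambda)+\Gamma(\eta_c\Lambda)\le4.4$ MeV. The hidden-charm modes therefore cannot saturate the width, contrary to what the molecular QCD sum rule studies assume. We extend the bound to broken SU(3) and to two classes of finite-range forces. The same pole excludes a near-threshold isovector partner and limits the isospin-violating decays to about one percent of the hidden-charm width.
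\end{abstract}

\section{Introduction}

The LHCb collaboration has reported a family of hidden-charm pentaquark candidates, most of them close to meson-baryon thresholds \cite{LHCbPc,LHCb4338}. The $P_{cs}(4338)$ was found in the $J/\psi\Lambda$ spectrum, with Breit-Wigner parameters $M=4338.2\pm0.7\pm0.4$ MeV and $\Gamma=7.0\pm1.2\pm1.3$ MeV and with $J^P=\frac12^-$ favored \cite{LHCb4338}. It lies at the $\Xi_c\bar D$ threshold and is widely regarded as a molecule. Apart from $\Xi_c\bar D$ itself, its isospin-conserving two-body modes are $J/\psi\Lambda$, $\eta_c\Lambda$ and $\Lambda_c\bar D_s$. How the width is shared among them is unsettled.

In Ref.~\cite{WangWang}, three-point QCD sum rules give $\Gamma(J/\psi\Lambda)=5.21^{+8.00}_{-5.21}$ MeV and $\Gamma(\eta_c\Lambda)\simeq0.94$ MeV, and the sum is identified with the total width. Decays of a proposed isovector state $P_{cs}(4460)$ are calculated there too. In Ref.~\cite{Azizi}, the same two modes are given $7.22\pm1.78$ MeV and $3.18\pm0.74$ MeV. In Ref.~\cite{WangZhuLiu}, the $\Lambda_c\bar D_s$ mode is included in sum rules for a compact pentaquark. Open charm dominates in the quark model of Ref.~\cite{Ortega} and in the molecular calculation of Ref.~\cite{Deng}. In Ref.~\cite{Alasiri}, heavy-quark spin symmetry gives $\Gamma(\eta_c\Lambda)/\Gamma(J/\psi\Lambda)=0.43$. In Refs.~\cite{Nakamura,Shen}, pole positions are obtained from coupled-channel fits to the data.

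The work closest to ours is Ref.~\cite{Yan}. It uses the SU(3)-symmetric contact theory of the $\Lambda_c\bar D_s$--$\Xi_c\bar D$ system with real couplings, and so assumes that open charm saturates the width. We use the same theory with hidden-charm couplings of arbitrary strength, and determine all the branching fractions that are compatible with a given pole. To our knowledge, no such bound has been given for this state. A related idea is known in optics, where the background scattering matrix limits the ratio of the decay rates of a resonator \cite{Fan}. Here flavor symmetry removes the need to know the background.

We derive the bounds in Section 2 and treat forces of finite range in Section 3. Section 4 contains the numbers and the comparison with earlier work, and Section 5 concludes.

\section{Unitarity bounds for the strong decays of the $P_{cs}(4338)$ and its isovector partner}

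The baryons $\Lambda_c,\Xi_c$ form a flavor $\bar{\bf3}$ and the mesons $\bar D_s,\bar D$ a ${\bf3}$. We label the S-wave channels $\Lambda_c^+D_s^-$, $\Xi_c^0\bar D^0$ and $\Xi_c^+D^-$ by $1$, $n$ and $c$. With a suitable choice of phases, the singlet and the two neutral octet states are
\begin{equation}\label{flavor}
|s\rangle=\frac{|1\rangle+|n\rangle+|c\rangle}{\sqrt3}\,,\qquad
|8_\Lambda\rangle=\frac{2|1\rangle-|n\rangle-|c\rangle}{\sqrt6}\,,\qquad
|8_\Sigma\rangle=\frac{|n\rangle-|c\rangle}{\sqrt2}\,.
\end{equation}
The leading-order molecular theory consists of three assumptions.
\begin{itemize}
\item[(A)] The forces are of zero range and there is no bare state near the pole. The contact parameters are then constant over the width of the state.
\item[(B)] The forces are SU(3) symmetric, while the thresholds keep their physical values.
\item[(C)] The only other open channels contain a charmonium and an octet baryon.
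\end{itemize}
Assumptions (B) and (C) are relaxed below, and the zero-range assumption in Section 3. We use a common reduced mass $\mu$, since the physical ones agree to $0.6\%$.

A zero-range force is a boundary condition $u'(0)=-\mathsf A\,u(0)$ on the reduced radial wave functions \cite{BethePeierls}. By (B), $\mathsf A$ is a number $\gamma_1$ on the singlet and a number $\gamma_8$ on the octet. Before the hidden-charm channels are eliminated, the full boundary matrix is real and symmetric. By (C) those channels couple to the octet only, through a real vector $h$. Let $\mathsf a$ be their own boundary matrix and $\mathsf p$ the diagonal matrix of their momenta. Eliminating their outgoing waves gives
\begin{equation}\label{elim}
\gamma_8=\gamma_8^{(0)}-h^Ty\,,\qquad y=(\mathsf a+i\mathsf p)^{-1}h\,,\qquad \im\gamma_8=y^\dagger\mathsf p\,y\ge0\,,
\end{equation}
and leaves $\gamma_1$ real. This holds to all orders in $h$ and does not use heavy-quark spin symmetry.

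We begin in the isospin limit, with the isoscalar channels $|1\rangle$ and $|2\rangle=(|n\rangle+|c\rangle)/\sqrt2$. To include symmetry breaking from the start, we write
\begin{equation}\label{Ageneral}
\mathsf A=\gamma_1\,ss^T+\gamma_8\,vv^T+\begin{pmatrix}\sigma&0\\0&0\end{pmatrix},\qquad
s=\frac{(1,\sqrt t\,)^T}{\sqrt{1+t}}\,,\qquad v=\frac{(\sqrt t,-1)^T}{\sqrt{1+t}}\,,
\end{equation}
with $t>0$, $\sigma$ real and $\im\gamma_{1,8}\ge0$. Every symmetric absorptive $2\times2$ matrix has this form, provided that $\im\mathsf A$ is not diagonal. One takes $s,v$ to be the eigenvectors of $\im\mathsf A$; the three matrices in Eq.~\eqref{Ageneral} then span the symmetric matrices. Assumptions (B) and (C) amount to
\begin{equation}\label{sym}
t=2\,,\qquad\sigma=0\,,\qquad\im\gamma_1=0\,.
\end{equation}

At the pole $E_P=M-i\Gamma/2$, the wave functions are $u_j=x_je^{ik_jr}$. Here $k_j^2=2\mu(E_P-E_j)$, $E_j$ is the threshold and $\re k_1>0$. The $x_j$ are proportional to the couplings defined by the residue. The boundary condition reads
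\begin{equation}\label{pole}
\left(\gamma_1ss^T+\gamma_8vv^T+\mathsf L\right)x=0\,,\qquad \mathsf L={\rm diag}(L_1,L_2)\,,\qquad L_1=ik_1+\sigma\,,\quad L_2=ik_2\,.
\end{equation}
We define four fluxes at the origin,
\begin{equation}
J_1=|x_1|^2\im L_1\,,\quad J_2=-|x_2|^2\im L_2\,,\quad J_s=|s\cdot x|^2\im\gamma_1\,,\quad J_8=|v\cdot x|^2\im\gamma_8\,.
\end{equation}
They are the flux emitted as $\Lambda_c\bar D_s$, the flux lost by $\Xi_c\bar D$, and the fluxes absorbed in the singlet and in the octet. Multiplying Eq.~\eqref{pole} by $x^\dagger$ and taking the imaginary part gives
\begin{equation}\label{conserve}
J_2=J_1+J_s+J_8\,.
\end{equation}

Equation \eqref{conserve} fixes the Riemann sheet. It requires $\re k_2<0$, and $\im k_2^2=-\mu\Gamma$ then gives $\im k_2>0$. Thus $u_2$ is normalizable and $J_2=\mu\Gamma\int_0^\infty|u_2|^2dr$. Dividing each outgoing flux by $\mu\int_0^\infty|u_2|^2dr$ gives partial widths that add up to $\Gamma$. The branching fractions into $\Lambda_c\bar D_s$ and into singlet channels are therefore
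\begin{equation}
\B=J_1/J_2\,,\qquad\beta=J_s/J_2\,.
\end{equation}
Under Eq.~\eqref{sym}, $\beta=0$ and the hidden-charm fraction is $1-\B$.

Now we project Eq.~\eqref{pole} on the singlet. From $s\cdot\mathsf Lx=-\gamma_1\,s\cdot x$ we get $J_s=-\im[(s\cdot x)^*(s\cdot\mathsf Lx)]$. Expanding the product,
\begin{equation}\label{identity}
tJ_2-J_1-(1+t)J_s=\sqrt t\,\im\left[(L_1-L_2^*)\,x_1x_2^*\right].
\end{equation}
The real parts of $\gamma_1$ and $\gamma_8$ have dropped out. Let $d\ge0$ be the hyperbolic distance between $L_1$ and $L_2^*$ in the upper half-plane,
\begin{equation}\label{dist}
\sinh\frac d2=\frac{|L_1-L_2^*|}{2\sqrt{\im L_1\,|\im L_2|}}\,,\qquad
\cosh\frac d2=\frac{|L_1-L_2|}{2\sqrt{\im L_1\,|\im L_2|}}\,.
\end{equation}
Since $|x_1x_2|^2=J_1J_2/(\im L_1|\im L_2|)$, Eq.~\eqref{identity} gives
\begin{equation}\label{region}
\left|\,t-\B-(1+t)\beta\,\right|\le2\sqrt{t\B}\,\sinh\frac d2\,.
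\end{equation}

This condition is also sufficient. Take any $\B,\beta\ge0$ with $\B+\beta\le1$ that satisfy it. Choose $|x_1/x_2|$ to reproduce $\B$, and choose the phase of $x_1/x_2$ so that Eq.~\eqref{identity} holds with $J_s=\beta J_2$. Then set
\begin{equation}
\gamma_1=-\frac{s\cdot\mathsf Lx}{s\cdot x}\,,\qquad\gamma_8=-\frac{v\cdot\mathsf Lx}{v\cdot x}\,,
\end{equation}
where an infinite value means no interaction in that channel. These couplings solve Eq.~\eqref{pole}. Their imaginary parts have the signs of $\beta$ and $1-\B-\beta$, so they are admissible.

Equation \eqref{region} is quadratic in $\sqrt\B$. For $\beta\le t/(1+t)$ it implies
\begin{equation}\label{general}
\B\ge t\left[\sqrt{\cosh^2\frac d2-\frac{1+t}{t}\,\beta}-\sinh\frac d2\right]^2,
\end{equation}
and for $\beta=0$ it is equivalent to $te^{-d}\le\B\le te^d$. Inserting Eq.~\eqref{sym}, we reach the main result. \emph{Under} (A)--(C) \emph{and in the isospin limit, the branching fractions compatible with a given pole are exactly}
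\begin{equation}\label{main}
\boxed{\ \B_{\min}\le\B\le1\,,\qquad
\B_{\min}=2e^{-d}=2\,\frac{|k_1-k_2|-|k_1+k_2^*|}{|k_1-k_2|+|k_1+k_2^*|}\ }
\end{equation}
Every value in the interval occurs, so no stronger bound follows from these assumptions and the pole.

The reason for the bound is simple. The coupling that takes $\Xi_c\bar D$ to $J/\psi\Lambda$ also takes $J/\psi\Lambda$ to $\Lambda_c\bar D_s$, and real forces cannot cancel the on-shell part of this two-step process. With $E=E_P-E_2$ and $\Delta=E_2-E_1$, the leading term for $|E|\ll\Delta$ is
\begin{equation}
\B_{\min}\simeq\frac{2|\re k_2|}{|k_1|}\simeq\sqrt{\frac{2(|E|+\re E)}{\Delta}}\,.
\end{equation}
For a pole at or above threshold this is at least $\sqrt{\Gamma/\Delta}$, which is sizable even for a narrow state.

The derivation used only Eq.~\eqref{pole}, with $\im L_1>0>\im L_2$. It therefore also applies to scattering at the $\Xi_c\bar D$ threshold. There $u_2\propto r-a$ and $L_2=-1/a$, where $a$ is the complex scattering length, and $\B$ is the share of $\Lambda_c\bar D_s$ in the inelastic cross section. This form does not refer to a pole.

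Next we turn to the isovector channel, keeping Eq.~\eqref{sym}. It is a pure octet, with amplitude $-1/(\gamma_8+ik)$ and scattering length $a_{I=1}=1/\gamma_8$. In the basis $s,v$, the matrix $\mathsf L$ has the elements
\begin{equation}
L_{ss}=\frac{L_1+2L_2}{3}\,,\qquad L_{vv}=\frac{2L_1+L_2}{3}\,,\qquad L_{sv}=\frac{\sqrt2}{3}(L_1-L_2)\,.
\end{equation}
The determinant of Eq.~\eqref{pole} vanishes when $\gamma_8=-L_{vv}+L_{sv}^2/(\gamma_1+L_{ss})$. As $\gamma_1$ runs over the real axis, $1/(\gamma_1+L_{ss})$ traces a circle through the origin with center $-i/(2\im L_{ss})$. The allowed values of $\gamma_8$ thus form the arc
\begin{equation}\label{arc}
\left|\gamma_8+L_{vv}+\frac{iL_{sv}^2}{2\im L_{ss}}\right|=\frac{|L_{sv}|^2}{2|\im L_{ss}|}\,,\qquad\im\gamma_8\ge0\,.
\end{equation}
Its two real end points are the case $\B=1$ considered in Ref.~\cite{Yan}.

Finally we separate the two $\Xi_c\bar D$ thresholds, whose splitting is a known source of isospin violation \cite{Yan,Meng}. We take the pole on the sheet $\im k_{n,c}>0$ and write
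\begin{equation}
ik_{n,c}=L_0\pm\delta\,,\qquad x_{n,c}=1\pm\epsilon\,,\qquad x_1=z\,,\qquad\eta=\frac{\delta}{L_1-L_0}\,.
\end{equation}
The boundary condition does not mix isospins. The isoscalar components therefore still obey Eq.~\eqref{pole}, with $x_2=\sqrt2$ and $L_2=L_0+\epsilon\delta$. The inequalities $2e^{-d}\le J_1/J_2\le1$ become
\begin{equation}\label{zbound}
\frac{4|\im L_2|}{|L_1-L_2|+|L_1-L_2^*|}\le|z|\le\sqrt{\frac{2|\im L_2|}{\im L_1}}\,.
\end{equation}

The two octet conditions state that $(\gamma_8+ik_j)x_j$ is the same for $j=1,n,c$. With $g=\gamma_8+L_0$, they read $g\epsilon=-\delta$ and $(g+L_1-L_0)z=g+\epsilon\delta$. Eliminating $g$ gives $\epsilon(z-\epsilon\eta)=-\eta(1-z)$, and hence
\begin{equation}\label{epsbound}
|\epsilon|\le|\eta|\left(1+\frac{1+|\epsilon|^2}{|z|}\right).
\end{equation}
By Eq.~\eqref{flavor}, the octet amplitudes are $x_\Sigma=\sqrt2\,\epsilon$ and $x_\Lambda=2(z-1)/\sqrt6$. The ratio of the isovector to the isoscalar hidden-charm rate, with phase space removed, is then exactly
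\begin{equation}\label{rho}
\rho=\left|\frac{x_\Sigma}{x_\Lambda}\right|^2=\frac{3|\eta|^2}{|z-\epsilon\eta|^2}\,.
\end{equation}

\section{Unitarity bounds for forces of finite range}

The $\Lambda_c\bar D_s$ momentum is about $420$ MeV, so the range of the force deserves attention. We work in the isospin limit with Eq.~\eqref{sym} and treat two classes of forces. In both, only the meaning of the $L_j$ changes.

First, let the force be separable, $(C_1ss^T+C_8vv^T)F(p)F(p')$, with $C_1$ real and $\im C_8\le0$. Let $x_j$ be the overlap of $F$ with the wave function in channel $j$. The pole condition is $(\mathsf G^{-1}-\mathsf C)x=0$, where $\mathsf C$ is the flavor matrix and $\mathsf G$ the diagonal matrix of loop integrals. This is Eq.~\eqref{pole} with $L_j\propto1/G_j$, for any form factor. For $F=\lambda^2/(\lambda^2+p^2)$ one has $G_j\propto-(\lambda-ik_j)^{-2}$ \cite{Yamaguchi}. A common positive factor and a common real shift of the $L_j$ do not change $d$. The bound $\B\ge2e^{-d}$ thus holds with
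\begin{equation}\label{yamaguchi}
L_j=ik_j+\frac{k_j^2}{2\lambda}\,.
\end{equation}

Second, we add a flavor-blind local potential $U(r)/2\mu$ to the contact force. We require that $U$ be bounded and nondecreasing and vanish for $r\ge R$, so that it is attractive. We also require that it have no bound state by itself. Its shape is otherwise arbitrary.

We work at the $\Xi_c\bar D$ threshold and put $k=k_1$. Let $f$ solve $f''=(U-k^2)f$, and let $\phi$ and $\chi$ solve $u''=Uu$, with
\begin{equation}
(f,f')=(1,ik)\,,\qquad(\phi,\phi')=(1,0)\,,\qquad(\chi,\chi')=(0,1)\qquad\text{at }r=R\,.
\end{equation}
Then $u_1\propto f$ and $u_2\propto\phi-\gamma_R\chi$, where $\gamma_R=1/(a-R)$. Equation \eqref{pole} holds with $L_j=u_j'(0)/u_j(0)$. The fluxes carried by $f$ and by $\phi-\gamma_R\chi$ are $k$ and $-\im\gamma_R$ at every $r$. Equation \eqref{dist} therefore becomes
\begin{equation}\label{wronsk}
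2\cosh\frac d2=\frac{|W_\phi(0)-\gamma_RW_\chi(0)|}{\sqrt{k\im\gamma_R}}\,,\qquad W_\phi=f'\phi-f\phi'\,,\quad W_\chi=f'\chi-f\chi'\,.
\end{equation}

We bound the two Wronskians by the classical method of Sonin and P\'olya \cite{Szego}. Since $U$ does not bind, $\phi>0$ on $(0,R]$ by Sturm's theorem. So $\phi$ is concave, and $\phi'(R)=0$ implies $\phi'\ge0$. For a real $\alpha$, put $b=\re(e^{i\alpha}f)$ and $w=b'\phi-b\phi'$. Then $w'=-k^2b\phi$, and
\begin{equation}
\left(w^2+k^2\phi^2b^2\right)'=4k^2\phi\,\phi'\,b^2\ge0\,.
\end{equation}
The bracket equals $k^2$ at $r=R$. Hence $|w(0)|\le k$ for every $\alpha$, which means $|W_\phi(0)|\le k$.

Similarly, $b^2+b'^2/(k^2-U)$ changes only through $1/(k^2-U)$. It is nondecreasing and equals $1$ at $r=R$, so $|f|\le1$ on $[0,R]$. The function $-\chi=\phi\int_r^R\phi^{-2}dr'$ is positive on $(0,R)$ and hence concave. It lies below its tangent at $R$, so $|\chi|\le R-r$. From $W_\chi(R)=-1$ and $W_\chi'=-k^2f\chi$ we obtain $|W_\chi(0)|\le1+k^2R^2/2$.

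Inserting both estimates in Eq.~\eqref{wronsk} and using $\B\ge2e^{-d}$, we find for every potential in the class
\begin{equation}\label{finite}
\B\ge\frac12\left(X-\sqrt{X^2-4}\right)^2,\qquad X=\frac{k+|\gamma_R|\left(1+k^2R^2/2\right)}{\sqrt{k\im\gamma_R}}\,.
\end{equation}
For $|a|\to\infty$, the right-hand side is $2\im\gamma_R/k$ up to relative corrections of order $1/|a|$. This is the zero-range law. Such an attraction thus cannot lower the leading coefficient of the bound, whatever the value of $kR$.

\section{Numerical results and discussions}

We take $E_1=4254.81$ MeV, $E_n=4335.28$ MeV and $E_c=4337.37$ MeV \cite{PDG}, together with $E_2=(E_n+E_c)/2$ and $\mu=1060$ MeV. No fit is performed, and all numbers follow from the formulas above.

Treating the LHCb mass and width as the pole, as in Ref.~\cite{Yan}, we have $|k_1-k_2|=502.4$ MeV and $|k_1+k_2^*|=346.4$ MeV. Equation \eqref{main} gives $\B_{\min}=0.368$, or
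\begin{equation}\label{widths}
\Gamma(\Lambda_c\bar D_s)\ge2.6\ {\rm MeV}\,,\qquad\Gamma(J/\psi\Lambda)+\Gamma(\eta_c\Lambda)\le4.4\ {\rm MeV}\,.
\end{equation}
To separate the two hidden-charm modes we need one more input. Heavy-quark spin symmetry gives them the weights $3:1$ for a $\Xi_c\bar D$ molecule \cite{Xiao}. The same weights lead to the ratio $0.43$ in Ref.~\cite{Alasiri} once phase space is included. With that ratio,
\begin{equation}\label{split}
\Gamma(J/\psi\Lambda)\le3.1\ {\rm MeV}\,,\qquad\Gamma(\eta_c\Lambda)\le1.3\ {\rm MeV}\,.
\end{equation}

Breit-Wigner parameters can differ from the pole near a threshold \cite{Meng}. Table~\ref{poles} therefore also uses two points at the edge of the LHCb errors and two published poles. In every case $\B_{\min}$ lies between $0.29$ and $0.37$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccccccc}
\hline
Input & $M$ & $\Gamma$ & $k_1$ & $k_2$ & $\B_{\min}$ & $\Gamma_{\rm open}^{\min}$ & $\Gamma_{\rm hidden}^{\max}$ & $\Gamma_{J/\psi\Lambda}^{\max}$\\
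\hline
LHCb & 4338.2 & 7.0 & $420.6-8.8i$ & $-78.7+47.1i$ & 0.37 & 2.6 & 4.4 & 3.1\\
LHCb, edge & 4337.4 & 5.2 & $418.5-6.6i$ & $-64.2+42.9i$ & 0.30 & 1.6 & 3.6 & 2.5\\
LHCb, edge & 4337.4 & 8.8 & $418.6-11.1i$ & $-77.1+60.5i$ & 0.36 & 3.1 & 5.7 & 4.0\\
Ref.~\cite{Nakamura} & 4338.2 & 3.8 & $420.5-4.8i$ & $-69.4+29.0i$ & 0.33 & 1.2 & 2.6 & 1.8\\
Ref.~\cite{Shen} & 4335 & 10 & $412.5-12.8i$ & $-63.9+83.0i$ & 0.29 & 2.9 & 7.1 & 4.9\\
\hline
\end{tabular}
\caption{Rounded bounds from Eq.~\eqref{main}. Dimensional quantities are in MeV. Only the last column uses heavy-quark spin symmetry.}\label{poles}
\end{table}

Equation \eqref{split} reduces the range $0$--$13.2$ MeV of Ref.~\cite{WangWang} for $\Gamma(J/\psi\Lambda)$ by a factor of four. The central values $5.21$ MeV \cite{WangWang} and $7.22$ MeV \cite{Azizi} exceed the last column in every row. They also exceed Eq.~\eqref{widths}, which needs no spin symmetry. Moreover, $\B=0$ is excluded for any pole of nonzero width. Agreement between the hidden-charm widths alone and the measured total is therefore not evidence for a molecule. The open-charm dominance found in Refs.~\cite{Ortega,Deng} is allowed.

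Table~\ref{robust} shows the effect of relaxing the assumptions. The value $t=1.3$ corresponds to a $20\%$ change in the ratio of the two hidden-charm amplitudes. The shift $\sigma$ includes SU(3) breaking in the real forces and the virtual effects of closed channels such as $\Lambda_c\bar D_s^*$. The fraction $\beta$ allows for singlet decays, for example through $c\bar c$ annihilation. These sizes are illustrative and are not derived from QCD; Eq.~\eqref{general} gives the bound for other choices.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcc}
\hline
Modification & Equation & Lower bound on $\B$\\
\hline
None & \eqref{main} & 0.37\\
$t\ge1.3$ & \eqref{general} & 0.24\\
$|\sigma|\le200$ MeV & \eqref{general} & 0.27\\
$\beta\le0.1$ & \eqref{general} & 0.28\\
All three together & \eqref{general} & 0.12\\
Separable force, $\lambda=750$ MeV & \eqref{yamaguchi} & 0.34\\
Separable force, $\lambda=500$ MeV & \eqref{yamaguchi} & 0.32\\
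Any $U$ of Section 3, $R=0.5$ fm & \eqref{finite} & 0.34\\
Any $U$ of Section 3, $R=1$ fm & \eqref{finite} & 0.18\\
\hline
\end{tabular}
\caption{Rounded bounds for the LHCb input. The last two rows refer to threshold scattering with $k=416$ MeV and $a=(1.1-1.8i)$ fm, the zero-range value of $a$ for this pole.}\label{robust}
\end{table}

For the isovector partner, the circle in Eq.~\eqref{arc} has center $(80.6+57.7i)$ MeV and radius $319.8$ MeV. It meets the real axis at $-234$ MeV and $395$ MeV. Its closest point to the origin lies in the lower half-plane, so the minimum of $|\gamma_8|$ on the arc is at an end point. The maximum is $|80.6+57.7i|+319.8$ MeV. Hence
\begin{equation}\label{isovector}
234\ {\rm MeV}\le|\gamma_8|\le419\ {\rm MeV}\,,\qquad0.47\ {\rm fm}\le|a_{I=1}|\le0.84\ {\rm fm}\,.
\end{equation}
The isovector pole is at $k=i\gamma_8$. It is more than $25$ MeV from threshold in the complex energy plane. Since $\re k\le0$, it is never a resonance adjacent to the physical region above threshold. Ref.~\cite{Yan} found a distant virtual state from the same input with $\B=1$. Equation \eqref{isovector} shows that a near-threshold partner is absent for every branching fraction.

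With the two thresholds separated, the LHCb pole gives $L_0=(-47.9-78.8i)$ MeV, $|\delta|=12.0$ MeV, $|\eta|=0.0239$ and $|L_1-L_0|+|L_1-L_0^*|=849$ MeV. We assume only that the state is predominantly isoscalar, $|\epsilon|\le1$. By the triangle inequality, Eq.~\eqref{zbound} implies
\begin{equation}
|z|\ge\frac{4\,(78.7-12.1|\epsilon|)}{849+24.2|\epsilon|}\,.
\end{equation}
Using this and Eq.~\eqref{epsbound} in turn, we obtain $|z|>0.305$, $|\epsilon|<0.182$, $|z|>0.358$, $|\epsilon|<0.094$ and $|z|>0.364$. The upper bound in Eq.~\eqref{zbound} is then $|z|<0.617$, and Eq.~\eqref{rho} gives
\begin{equation}\label{rhonum}
0.44\%<\rho<1.33\%\,.
\end{equation}
Phase space multiplies this by $0.63$ for $\Gamma(J/\psi\Sigma^0)/\Gamma(J/\psi\Lambda)$. A pure triangle singularity would give $\rho\simeq1/3$ \cite{Burns}, so this ratio distinguishes the two pictures.

The same estimates show that isospin breaking hardly affects the main bound. The total flux is now $J_2+\rho(J_2-J_1)$. Since $|\epsilon\delta|<1.2$ MeV, we have $J_1/J_2\ge2e^{-d}>0.359$, and so $\B>0.35$.

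The results have three limitations. First, they are bounds and not values: because $\B=1$ is allowed, the pole alone gives no lower limit on the hidden-charm widths. Second, they concern a molecule, and do not apply to a compact state such as that of Ref.~\cite{WangZhuLiu}. Third, Eqs.~\eqref{isovector} and \eqref{rhonum} use one $\gamma_8$ for both isospins, so their end points are more sensitive to SU(3) breaking than Eq.~\eqref{main}. The proposed $P_{cs}(4460)$ corresponds to $k\simeq510$ MeV, beyond the reach of the contact theory, and we neither confirm nor exclude it.

\section{Conclusions}

We have determined the full range of the open-charm branching fraction of a molecular $P_{cs}(4338)$ that unitarity and flavor SU(3) allow for a given pole. For the LHCb parameters, more than a third of the width must go to $\Lambda_c\bar D_s$. With heavy-quark spin symmetry, $\Gamma(J/\psi\Lambda)$ is then at most about $3$ MeV. The bound is optimal in the contact theory, and it persists in weakened form under the SU(3) breaking and finite-range forces considered here. In the symmetric theory, the same pole rules out a near-threshold isovector partner and keeps the isospin-violating decays near or below the percent level.

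A measurement of the $\Lambda_c^+D_s^-$ spectrum in $B^-\to\Lambda_c^+D_s^-\bar p$ would test these results. A $P_{cs}(4338)$ signal much weaker than the one in $B^-\to J/\psi\Lambda\bar p$ would count against the molecular interpretation.

\end{document}
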